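\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bmh}{\boldsymbol{h}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{An elementary characterisation of the Donaldson--Yan\\ multivalued harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

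\begin{document}
\maketitle

\begin{abstract}
Li, Mashayekhi and Zhang used Lagrangian Floer theory to prove that the examples of Donaldson and Yan are the only $\Z_2$-harmonic functions on $\R^n$, $n\geqslant3$, with a non-degenerate quadratic asymptote and $\mathcal O(r^{3/2})$ vanishing along a smooth compact branching set. We give a short elementary proof. The nodal domains of such a function can be coloured with three colours, which turns it into a harmonic map to a tripod. Two such maps with the same asymptote agree by the maximum principle.
\end{abstract}

\section{Background and Introduction}

Harmonic objects defined only up to sign play several roles in geometry, among them the following.
\begin{enumerate}
\item They are the limits of diverging sequences of flat $PSL(2,\C)$ connections (Taubes \cite{Taubes}).
\item They are the linear models for branched special Lagrangians (He \cite{He}) and for adiabatic limits of coassociative fibrations (Donaldson \cite{DonAdiabatic}).
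\item They are closely related to harmonic maps into trees (Taubes \cite{Taubes}, He--Wentworth--Zhang \cite{HWZ}). This is the point of view taken here.
\end{enumerate}

Let $n\geqslant 3$, and let $\Sigma\subset\R^n$ be a compact smooth submanifold of codimension two. Let $\mathcal L$ be the flat real line bundle on $\R^n\setminus\Sigma$ whose monodromy is $-1$ on small loops linking $\Sigma$. A \emph{$\Z_2$-harmonic function} with branching set $\Sigma$ is a harmonic section $u$ of $\mathcal L$ of class $W^{1,2}_{\rm loc}(\R^n)$. In terms of a coordinate $t$ along $\Sigma$ and a complex normal coordinate $z$, its leading term at $\Sigma$ is $\re(\bA(t)z^{1/2})$. The condition $\bA\equiv0$ makes $\Sigma$ a free boundary.

Donaldson \cite{DonTwistor} (for $n=3$) and Yan \cite{Yan} (for all $n\geqslant3$) found solutions $g_{\bmh,\delta}$ of this free boundary problem which grow quadratically and branch along ellipsoids; see Example \ref{eg:model}. We give a new proof of the following converse.

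\begin{thm}[Li--Mashayekhi--Zhang \cite{LMZ}]\label{thm:main}
Let $n\geqslant3$, and let $u$ be a $\Z_2$-harmonic function on $\R^n$ such that
\begin{itemize}
\item its branching set $\Sigma$ is a non-empty compact smooth submanifold of codimension two;
\item $\bA\equiv0$ on $\Sigma$;
\item $u=\pm V+\mathcal O(|x|^\mu)$ at infinity, for some non-degenerate quadratic form $V$ and some $\mu<2$.
\end{itemize}
Then a rigid motion of $\R^n$ takes $u$ to one of the functions $g_{\bmh,\delta}$.
\end{thm}

\begin{rmk}
The proof in \cite{LMZ} treats the graph of $\delta\,du$ as an approximate special Lagrangian, and adapts the uniqueness proof for Lawlor necks of Imagi--Joyce--Oliveira dos Santos \cite{IJS}. It relies on a classification of objects in the Fukaya category of a plumbing \cite{AS}, on carefully chosen Hamiltonian perturbations, and on area estimates for holomorphic strips. The proof below uses no symplectic geometry. Apart from textbook facts, it quotes only Donaldson's local expansion and the existence of the models.
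\end{rmk}

\subsection{Proof Strategy}

There are three steps.
\begin{itemize}
\item \textbf{Analytical preparations.} The mean of $|\nabla u|^2/r^2$ over spheres of radius $r$ is convex in $\log r$. It follows that $\nabla u$ has no zero off $\Sigma$, and that $u$ vanishes to order exactly $3/2$ on $\Sigma$.

\item \textbf{Topological part.} The nodal set $Z=\{|u|=0\}$ is then a hypersurface with a triple junction along $\Sigma$. Near any of its points there are exactly six ways to colour the complement with three colours so that adjacent regions differ. These local colourings form a covering space of $Z$. The gradient flow of $|u|$ retracts $\R^n$ onto $Z$, so the covering is trivial and a global colouring exists. All three colours reach infinity, which forces $V$ to have index $1$ or $n-1$.

\item \textbf{Maximum principle.} A \emph{tripod} is a union of three half-lines joined at their endpoints. Send $x$ to the point at distance $|u(x)|$ along the leg given by the colour of $x$. The distance between two such maps is subharmonic, so the asymptote determines the map. It remains to exhibit one competitor for each asymptote, and this is either a model $g_{\bmh,\delta}$ or a polynomial.
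\end{itemize}

\begin{rmk}[Sources of the ideas]
The conclusion of the first step, and the idea of obtaining it by playing a monotonicity formula for $du$ against its linear growth, are from \cite[Section 4]{LMZ}. Our convexity identity is a version of the formulae of Almgren and Weiss \cite{DS,Weiss}, with a shorter derivation in this setting. We also follow \cite{LMZ} in determining the index and the sign of the constant term before comparing with a model.

The retraction is {\L}ojasiewicz's classical gradient flow argument. The covering space was suggested by the non-abelianisation construction of Gaiotto--Moore--Neitzke \cite{GMN}, taken with $\Z_2$ coefficients. Subharmonicity of the distance between harmonic maps to a tree goes back to Gromov--Schoen \cite{GS}. The superharmonic functions with which we prove it come from the theory of segregated densities \cite{CTV}; see \cite{AB} for a maximum principle proof of uniqueness there. For the thin obstacle problem, where symmetry in a hyperplane is built in, the analogous classification is due to Eberle--Ros-Oton--Weiss \cite{ERW} and Eberle--Yu \cite{EY}.

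The new ingredient is the global colouring (Proposition \ref{prop:colour}), which makes the maximum principle applicable.
\end{rmk}

\textbf{Organisation}. Section \ref{sec:prelim} recalls the models and the expansions of $u$ at $\Sigma$ and at infinity. Sections \ref{sec:analysis}, \ref{sec:topology} and \ref{sec:max} carry out the three steps. We close with a remark on degenerate asymptotes.

\section{Preliminaries}\label{sec:prelim}

A \emph{branch} of $u$ is the harmonic function representing $u$ in a local flat unit trivialisation of $\mathcal L$. Expressions which are even in $u$, such as $|u|$ and $|\nabla u|$, are single-valued. The letter $C$ denotes a positive constant which may depend on $u$.

\subsection{Data Matching}

\begin{eg}[{\cite[Theorem 1.1]{Yan}}]\label{eg:model}
For $\bmh\in\R_{>0}^{n-1}$, put $q(y)=\prod_{j<n}(1+y^2/h_j^2)$ and
\[
b_0(\bmh)=\frac12\int_0^\infty\frac{dy}{\sqrt{q(y)}},\qquad
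b_k(\bmh)=\frac12\int_0^\infty\frac{dy}{(h_k^2+y^2)\sqrt{q(y)}}\quad(1\leqslant k<n),
\]
and $b_n=-(b_1+\dots+b_{n-1})$. There is a $\Z_2$-harmonic function $g_{\bmh}$ with $\bA\equiv0$ and branching set $E_{\bmh}=\{\sum_{k<n}x_k^2/h_k^2=1,\ x_n=0\}$, one of whose branches at infinity is
\[
\sum_{k=1}^n b_k(\bmh)x_k^2-b_0(\bmh)+\mathcal O(|x|^{2-n}).
\]
For $\delta>0$ we write $g_{\bmh,\delta}=\delta g_{\bmh}$. These functions satisfy the hypotheses of Theorem \ref{thm:main}.
\end{eg}

The next lemma is also due to Yan \cite[Proposition 1.2]{Yan}. We include a short proof, using a potential introduced by Zhou \cite{Zhou}.

\begin{lem}\label{lem:match}
Given $M_0,M_1,\dots,M_{n-1}>0$, there are $\bmh$ and $\delta>0$ with $\delta b_k(\bmh)=M_k$ for $0\leqslant k<n$.
\end{lem}

\begin{proof}
For $\tau\in\R^{n-1}_{>0}$ let $\Phi(\tau)=\int_0^\infty\prod_{j<n}(\tau_j+y^2)^{-1/2}dy$. The positive function $\Phi(\tau)+\sum_{k=1}^{n-1}M_k\tau_k$ tends to infinity when $|\tau|\to\infty$, and also when $\tau$ stays bounded and some $\tau_k\to0$. So it has a minimum, at $\tau=(h_1^2,\dots,h_{n-1}^2)$ say. There
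\[
M_k=-\partial_{\tau_k}\Phi=\frac{b_k(\bmh)}{h_1\cdots h_{n-1}},\qquad 1\leqslant k<n.
\]
Replacing $\bmh$ by $\lambda\bmh$ multiplies $b_0$ by $\lambda$ and the other $b_k$ by $\lambda^{-1}$. Hence we can choose $\lambda$ so that $(b_0,\dots,b_{n-1})$ is proportional to $(M_0,\dots,M_{n-1})$, and then choose $\delta$.
\end{proof}

\subsection{Local Structure and Asymptotics}

From now on $u$ satisfies the hypotheses of Theorem \ref{thm:main}, and $\rho=\operatorname{dist}(\cdot,\Sigma)$.

\begin{thm}[Donaldson \cite{DonDeform}]\label{thm:expansion}
Let $(t,z)\in\R^{n-2}\times\C$ be Fermi coordinates near a point of $\Sigma$, so that $\rho=|z|$. Since $\bA\equiv0$, there are a smooth complex function $\bB(t)$ and $\alpha\in(0,\frac12)$ with
\begin{equation}\label{eq:expansion}
u=\re\big(\bB(t)z^{3/2}\big)+E,\qquad |E|+\rho|\nabla E|\leqslant C\rho^{2+\alpha}.
\end{equation}
\end{thm}

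Together with interior estimates for harmonic functions, this gives
\begin{equation}\label{eq:local}
|\nabla^ku|\leqslant C\rho^{3/2-k}\quad\text{near }\Sigma,\qquad k=0,1,2.
\end{equation}
In particular $|u|$ and $|\nabla u|$ extend continuously by zero to $\Sigma$, and $|u|$ is locally Lipschitz on $\R^n$.

The exterior of a large ball is simply connected, so $u$ has a single-valued branch there. Expanding it in spherical harmonics, we obtain a harmonic polynomial $P$ with quadratic part $V$ such that
\begin{equation}\label{eq:infinity}
\nabla^k(u-P)=\mathcal O(|x|^{2-n-k}),\qquad k=0,1,2.
\end{equation}
As $V$ is non-degenerate, a rigid motion puts $P$ in the form
\[
P=V-M_0,\qquad V=\sum_{k=1}^nM_kx_k^2,\qquad M_1,\dots,M_n\neq0,\qquad\sum_{k=1}^nM_k=0.
\]
Thus $\big||u|-|V|\big|$ is bounded on $\R^n$, and $C^{-1}|x|\leqslant|\nabla u|\leqslant C|x|$ for large $|x|$.

The following standard fact lets us integrate by parts across branching sets.

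\begin{lem}\label{lem:remove}
Let $S\subset\R^n$ be a finite union of compact submanifolds of codimension two. Let $Y$ be a locally bounded vector field on $\R^n$, and let $F\in L^1_{\rm loc}(\R^n)$. If $\dv Y=F$ (resp. $\dv Y\geqslant F$) as distributions on $\R^n\setminus S$, then the same holds on $\R^n$.
\end{lem}

\begin{proof}
Multiply the test function by a cut-off $\chi_\varepsilon$ which is $0$ within distance $\varepsilon$ of $S$, is $1$ beyond distance $2\varepsilon$, and has $|\nabla\chi_\varepsilon|\leqslant C/\varepsilon$. The $2\varepsilon$-neighbourhood of $S$ has volume $\mathcal O(\varepsilon^2)$, so the term containing $Y\cdot\nabla\chi_\varepsilon$ is $\mathcal O(\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\section{Analytical Preparations}\label{sec:analysis}

Fix $p\in\R^n$. Let $X=(x-p)\cdot\nabla$, and let $\av{F}(s)$ be the mean of a function $F$ over the sphere with centre $p$ and radius $e^s$. A prime denotes $d/ds$.

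\begin{prop}\label{prop:convex}
Let $\beta=\nabla u$ and $a=\av{|\beta|^2}$. Then, as distributions on $\R$,
\[
\big(e^{-2s}a\big)''=4e^{-2s}\av{|X\beta-\beta|^2}.
\]
In particular $e^{-2s}a(s)$ is convex.
\end{prop}

\begin{proof}
We may take $p=0$. Put $G=Xu$, so that $\nabla G=\beta+X\beta$. Both $u$ and $G$ are harmonic off $\Sigma$, so there
\begin{equation}\label{eq:div}
\dv(G\nabla u)=|\beta|^2+\tfrac12X|\beta|^2,\qquad \dv(G\nabla G)=|\nabla G|^2.
\end{equation}
By \eqref{eq:local}, the functions $G^2$ and $|\beta|^2$ are locally Lipschitz on $\R^n$, the two vector fields in \eqref{eq:div} are locally bounded, and $|\nabla G|^2=\mathcal O(\rho^{-1})$ is locally integrable. By Lemma \ref{lem:remove}, \eqref{eq:div} holds on all of $\R^n$.

We have $\av{XF}=\av{F}'$ for locally Lipschitz $F$. Testing against radial functions also gives $e^{2s}\av{\dv Y}=(\partial_s+n-2)\av{x\cdot Y}$ for each of the two vector fields. Since $x\cdot G\nabla u=G^2$ and $x\cdot G\nabla G=\frac12X(G^2)$, we obtain
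\[
e^{2s}\big(a+\tfrac12a'\big)=(\partial_s+n-2)\av{G^2},\qquad
e^{2s}\av{|\nabla G|^2}=\tfrac12(\partial_s+n-2)\av{G^2}'.
\]
Differentiating the first equation and comparing with the second, we find
\[
\av{|\nabla G|^2}=a+a'+\tfrac14a''.
\]
Finally $|X\beta-\beta|^2=|\nabla G|^2-2X|\beta|^2$, and therefore
\[
\av{|X\beta-\beta|^2}=a-a'+\tfrac14a''=\tfrac14e^{2s}\big(e^{-2s}a\big)''.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:nondeg}
The zero set of $|\nabla u|$ is exactly $\Sigma$, and $\bB$ vanishes nowhere. Moreover,
\begin{equation}\label{eq:loj}
|u|\leqslant C|\nabla u|^3\quad\text{on }\R^n.
\end{equation}
\end{cor}

\begin{proof}
Suppose that $p\notin\Sigma$ and $\nabla u(p)=0$, or that $p\in\Sigma$ and $\bB(p)=0$. Then $|\nabla u(x)|\leqslant C|x-p|$ near $p$. This follows from smoothness in the first case, and from \eqref{eq:expansion} and $|\bB(t)|\leqslant C|x-p|$ in the second. As $|\nabla u|$ grows linearly, the same bound holds on all of $\R^n$.

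Hence the convex function $e^{-2s}a(s)$ is bounded on $\R$, so it is constant. By Proposition \ref{prop:convex} we get $X\beta=\beta$ almost everywhere, so $|\beta|^2$ is homogeneous of degree two about $p$. The zero set of $|\beta|$ is then a cone with vertex $p$. It is also bounded, so it equals $\{p\}$. This is impossible, because it contains $\Sigma$, which is non-empty and has dimension $n-2\geqslant1$.

Since $\bB$ vanishes nowhere, \eqref{eq:expansion} gives $|\nabla u|\geqslant C^{-1}\rho^{1/2}$ near $\Sigma$, and \eqref{eq:loj} follows there. It holds near infinity because $|u|\leqslant C|x|^2$ and $|\nabla u|\geqslant C^{-1}|x|$. On the remaining compact set, $|\nabla u|$ has a positive lower bound.
\end{proof}

\section{Topological Part}\label{sec:topology}

Let $Z=\{|u|=0\}\supset\Sigma$ be the nodal set.

\subsection{Local Colourings}

\begin{Def}\label{def:colour}
A \emph{colouring} of $u$ on an open set $W\subset\R^n$ is a locally constant map $c:W\setminus Z\to\{1,2,3\}$ with the following property. Each point of $(W\cap Z)\setminus\Sigma$ has a neighbourhood in which a branch of $u$ does not take both signs on any one colour.
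\end{Def}

By Corollary \ref{cor:nondeg}, $Z\setminus\Sigma$ is a smooth hypersurface across which each branch changes sign. So the condition says that its two local sides have different colours. The definition is worded so that it also applies to a harmonic polynomial, with $\Sigma=\emptyset$.

Let $\mathsf Y=\{z\in\C:z^3\in[0,\infty)\}$, a union of three rays. Call an open set $W$ \emph{standard} if the triple $(W,W\cap Z,W\cap\Sigma)$ is homeomorphic to $(\R^n,\R^{n-1},\emptyset)$ or to $\R^{n-2}\times(\C,\mathsf Y,\{0\})$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[\textnormal{(1)}] Every point of $Z$ has arbitrarily small standard neighbourhoods.
\item[\textnormal{(2)}] A standard set has exactly six colourings. If $W'\subset W$ are both standard, then restriction is a bijection between their sets of colourings.
\end{enumerate}
\end{lem}

\begin{proof}
Off $\Sigma$, item (1) is the implicit function theorem. Near a point of $\Sigma$, write $z=\rho e^{i\theta}$ and $\bB=|\bB|e^{i\varphi}$ with $\varphi(t)$ continuous. By \eqref{eq:expansion},
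\[
\rho^{-3/2}u=|\bB(t)|\cos\big(\tfrac32\theta+\varphi(t)\big)+\eta,\qquad|\eta|+|\partial_\theta\eta|\leqslant C\rho^{1/2}.
\]
Since $\bB\neq0$, each small circle $\{t,\rho\text{ constant}\}$ carries exactly three zeros of $u$, all simple. Their angles depend continuously on $(t,\rho)$, up to and including $\rho=0$. A piecewise linear change of $\theta$ on each circle moves them to $0,\frac{2\pi}3,\frac{4\pi}3$, which proves (1).

If $W$ is standard, then $W\setminus Z$ has two or three components. The two sides of $Z\setminus\Sigma$ always lie in different components, and every pair of components occurs in this way. So the colourings of $W$ are the injective maps from the set of components to $\{1,2,3\}$. There are six in either case, and each is determined by its values on any two components.

A colouring of $W$ restricts to a colouring of $W'$, so it takes at least two values on $W'$. Thus $W'$ meets at least two components of $W\setminus Z$. Restriction is therefore injective, and hence bijective.
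\end{proof}

\subsection{Retraction onto the Nodal Set}

Write $f=|u|$. On $\R^n\setminus Z$ this is a positive harmonic function with no critical points. For $x\notin Z$, let $\gamma_x$ be the integral curve of $\nabla f/|\nabla f|^2$ with $\gamma_x(f(x))=x$. Then $f(\gamma_x(\tau))=\tau$.

\begin{lem}\label{lem:flow}
Each $\gamma_x$ is defined for all $\tau\in(0,\infty)$, and there is a continuous retraction $\Psi:\R^n\to Z$ with
\begin{equation}\label{eq:flow}
|\gamma_x(\tau)-\Psi(x)|\leqslant C\tau^{2/3}\qquad\text{for all }x\notin Z,\ \tau>0.
\end{equation}
In particular, $Z$ is contractible.
\end{lem}

\begin{proof}
By \eqref{eq:loj}, $|\dot\gamma_x(\tau)|\leqslant C\tau^{-1/3}$. So $\gamma_x$ stays in a compact subset of $\R^n\setminus Z$ while $\tau$ stays in a compact subset of $(0,\infty)$, and it exists for all $\tau>0$. As $\tau\to0$ it converges to a point $\Psi(x)\in Z$, and \eqref{eq:flow} holds.

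On $\R^n\setminus Z$, the map $\Psi$ is a uniform limit of the continuous maps $x\mapsto\gamma_x(\tau)$. On $Z$ we set $\Psi(x)=x$. Taking $\tau=f(x)$ in \eqref{eq:flow} gives $|x-\Psi(x)|\leqslant Cf(x)^{2/3}$, so $\Psi$ is also continuous at points of $Z$.
\end{proof}

\subsection{The Global Colouring}

\begin{prop}\label{prop:colour}
There is a colouring of $u$ on $\R^n$, and it takes all three values.
\end{prop}

\begin{proof}
Consider the space of germs of colourings at points of $Z$, with the usual topology of a sheaf. By Lemma \ref{lem:local}, the six colourings of a standard set $W$ give each germ at each point of $W\cap Z$ exactly once. So this space is a six-sheeted covering of $Z$. Since $Z$ is contractible and locally path-connected, the covering has a continuous section $\sigma$. For standard $W$ the set $W\cap Z$ is connected, so over it $\sigma$ is given by a single colouring $c_W$ of $W$.

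We spread $\sigma$ along the flow. For $x\notin Z$, the curve $\gamma_x$ avoids $Z$ and tends to $\Psi(x)$ as $\tau\to0$. The germ $\sigma(\Psi(x))$ therefore gives one and the same colour to $\gamma_x(\tau)$ for all small $\tau$. Call this colour $c(x)$.

To see that $c$ is a colouring, fix $x_0\in\R^n$ and a standard neighbourhood $W$ of $\Psi(x_0)$. By \eqref{eq:flow} and the continuity of $\Psi$, there is $\tau_0>0$ such that $W$ contains $\Psi(x)$ and $\gamma_x((0,\tau_0])$ for all $x\notin Z$ near $x_0$. For these $x$,
\[
c(x)=c_W(\gamma_x(\tau)),\qquad0<\tau\leqslant\tau_0.
\]
If $x_0\notin Z$, we take $\tau=\tau_0$ and see that $c$ is constant near $x_0$. If $x_0\in Z$, we take $\tau=f(x)$ and see that $c=c_W$ near $x_0$. Thus $c$ is a colouring. It takes all three values near any point of $\Sigma$.
\end{proof}

\begin{cor}\label{cor:index}
The form $V$ has index $1$ or $n-1$. For every $K>\sup\big||u|-|V|\big|$, the set $\{|V|>K\}$ is disjoint from $Z$ and has three components, which carry three different colours.
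\end{cor}

\begin{proof}
The set $\{|V|>K\}$ avoids $Z$ and contains $\{|u|>2K\}$. The colour is constant along each curve $\gamma_x$, and $|u|\to\infty$ along it. So all three colours occur in $\{|V|>K\}$, which must have at least three components.

Let $m$ be the index of $V$. Then $1\leqslant m\leqslant n-1$, because $V$ is trace-free. The sets $\{V<-K\}$ and $\{V>K\}$ are homotopy equivalent to $S^{m-1}$ and $S^{n-m-1}$. One of these spheres must be disconnected, so $m\in\{1,n-1\}$. As $n\geqslant3$, the other sphere is connected.
\end{proof}

After changing the sign of the branch at infinity and permuting the coordinates, we may assume that
\[
M_1,\dots,M_{n-1}>0>M_n.
\]
The three components are then $\{V>K\}$ and $\{V<-K,\ \pm x_n>0\}$.

\section{Maximum Principle Argument}\label{sec:max}

Fix a colouring $c$ of $u$ on $\R^n$. Let $v$ be either another function satisfying the hypotheses of Theorem \ref{thm:main}, with branching set $\Sigma'$, or a harmonic polynomial, with $\Sigma'=\emptyset$. Suppose that $v$ has a colouring $c'$ on $\R^n$. The distance between the associated maps to the tripod is
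\[
D=\begin{cases}\big||u|-|v|\big|&\text{where }|u|,|v|>0\text{ and }c=c',\\[2pt] |u|+|v|&\text{elsewhere.}\end{cases}
\]

\begin{lem}\label{lem:sub}
The function $D$ is subharmonic on $\R^n$.
\end{lem}

\begin{proof}
For $i=1,2,3$, let $u_i=|u|$ at points of colour $i$, and $u_i=-|u|$ at all other points. Define $v_i$ in the same way. These functions are locally Lipschitz, because $|u|$ and $|v|$ are, and the sign is locally constant off the nodal set. Checking the two cases in the definition of $D$ gives
\[
D=\max_i|u_i-v_i|,
\]
so $D$ is locally Lipschitz too.

We claim that $u_i$ is superharmonic off $\Sigma$. It is harmonic off $Z$. Near $x_0\in Z\setminus\Sigma$, Definition \ref{def:colour} provides a branch of $u$ which is positive at all points of colour $i$. This branch satisfies $u_i\leqslant u$, with equality at $x_0$. Hence $u_i(x_0)$ is at least the mean of $u_i$ over every small sphere about $x_0$, and the claim follows. In the same way, $v_i$ is superharmonic off $\Sigma'$.

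Now let $x_0\notin\Sigma\cup\Sigma'$ be a point with $D(x_0)>0$. By symmetry we may assume that $|u|(x_0)\geqslant|v|(x_0)$, so $x_0\notin Z$. Let $i=c(x_0)$. Then $D\geqslant u_i-v_i$ everywhere, with equality at $x_0$. Near $x_0$ the function $u_i$ is harmonic and $v_i$ is superharmonic. So $D(x_0)$ is at most the mean of $D$ over every small sphere about $x_0$. The same inequality is trivial where $D=0$.

Thus $D$ is subharmonic off $\Sigma\cup\Sigma'$. Lemma \ref{lem:remove}, applied to $Y=\nabla D$, completes the proof.
\end{proof}

\begin{prop}\label{prop:compare}
Suppose that $|u|-|v|\to0$ at infinity, and that for large $K$ the colouring $c'$ gives different colours to the three components of $\{|V|>K\}$. Then $|u|=|v|$ on $\R^n$.
\end{prop}

\begin{proof}
Take $K$ large, and in particular greater than $\sup\big||u|-|V|\big|$ and $\sup\big||v|-|V|\big|$. By Corollary \ref{cor:index}, we can permute the colours of $v$ so that $c=c'$ on $\{|V|>K\}$. On this set $D=\big||u|-|v|\big|$, which tends to zero at infinity. On the complement $\{|V|\leqslant K\}$ we have $D\leqslant4K$.

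The proportion of the ball $B_R$ occupied by $\{|V|\leqslant K\}$ equals the proportion of $B_1$ occupied by $\{|V|\leqslant K/R^2\}$. This tends to zero as $R\to\infty$, so the mean of $D$ over $B_R$ tends to zero. Since $D$ is non-negative and subharmonic, the mean value inequality gives $D\equiv0$.
\end{proof}

\begin{cor}\label{cor:sign}
The constant $M_0$ is positive.
\end{cor}

\begin{proof}
Suppose that $M_0\leqslant0$, and let $v$ be the polynomial $V-M_0$. Then $v\geqslant0$ on $\{x_n=0\}$. So we obtain a colouring of $v$ by giving the colours $1,2,3$ to the open sets
\[
\{v>0\},\qquad\{v<0,\ x_n>0\},\qquad\{v<0,\ x_n<0\}.
\]
For $K>|M_0|$, each of these contains one component of $\{|V|>K\}$. By \eqref{eq:infinity} and Proposition \ref{prop:compare}, $|u|=|v|$. By analyticity, on every ball disjoint from $\Sigma$ exactly one of the two branches of $u$ equals $v$. These branches trivialise $\mathcal L$, contradicting its monodromy around $\Sigma$.
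\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:sign} and Lemma \ref{lem:match}, there is a model $v=g_{\bmh,\delta}$ with the same asymptote $V-M_0$ as $u$. It satisfies the hypotheses of the theorem, so Proposition \ref{prop:colour} and Corollary \ref{cor:index} apply to it. Proposition \ref{prop:compare} then gives $|u|=|v|$.

By analyticity, $u=\pm v$ on every ball disjoint from $\Sigma\cup E_{\bmh}$. Hence $|\nabla u|=|\nabla v|$ on a dense set, and so everywhere. Corollary \ref{cor:nondeg} now gives $\Sigma=E_{\bmh}$, and therefore $u=g_{\bmh,\delta}$ as $\Z_2$-harmonic functions.
\end{proof}

We finish with the question of degenerate asymptotes, raised at the end of \cite{LMZ}. There the maximum principle is used to treat a direction in which the asymptotic polynomial is constant. A similar argument also allows a linear term.

\begin{rmk}
In Theorem \ref{thm:main}, the third hypothesis can be weakened to: $u\not\equiv0$ and $u=\mathcal O(|x|^2)$ at infinity. Indeed, \eqref{eq:infinity} still holds for some harmonic polynomial $P$ of degree at most two. Suppose that its quadratic part is degenerate. Then $\partial_\xi P$ is constant for some unit vector $\xi$, and $w=\partial_\xi u$ satisfies $w\nabla w=\mathcal O(|x|^{-n})$ at infinity. By Lemma \ref{lem:remove}, $\dv(w\nabla w)=|\nabla w|^2$ on $\R^n$. Integrating over large balls shows that $w$ is parallel, so $w=0$ because of the monodromy.

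Thus $|u|$ is invariant under translation along $\xi$. Near a point of $\Sigma$ it is therefore the modulus of a single-valued harmonic function. This is impossible, as in the proof of Corollary \ref{cor:sign}.
\end{rmk}

\end{document}
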